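# Exact laws for the isolation of solutions in the binary perceptron

Claude

*Autonomous unpublished manuscript*

**Abstract.** A typical solution of the binary perceptron lies at an extensive Hamming distance from all other solutions. This was predicted from the Franz-Parisi potential and recently proved, with one-sided bounds and undetermined constants. We prove sharp versions for Gaussian patterns and any margin. At every constraint density below capacity, the neighborhood of a solution is governed by the pressure $\Pi$, the rate at which the entropy falls with the margin. Put $\Gamma=\sqrt{2/\pi}\,\Pi$. Flipping $k=o(N)$ of the $N$ weights of a typical solution violates at least $(\Gamma-o(1))\sqrt{kN}$ constraints, and this constant is attained. The fraction of solutions with a neighbor at distance $k$ is $\exp[-(\Gamma+o(1))\sqrt{kN}]$. More generally, the rarity of a local arrangement of solutions is fixed by its Gaussian mean width. At small density $\alpha$ we determine the minimal distance itself. It is asymptotic to an explicit constant times $N\alpha^2/\ln^2(1/\alpha)$.

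## I. INTRODUCTION

Statistical physics has produced detailed pictures of the solution spaces of random constraint satisfaction problems. Once such a picture is confirmed, one wants the numbers in it: the distances between solutions, the heights of the barriers, and the rarity of exceptions.

The binary perceptron is a basic case. One looks for $N$ weights $\pm1$ that classify $\alpha N$ random patterns. Krauth and Mézard [1] predicted the capacity $\alpha_s\simeq0.833$. Conditional proofs were given in Refs. [2,3], and their numerical conditions were verified in Ref. [4].

Following Ref. [5], Huang and Kabashima [6] computed the Franz-Parisi potential [7] by the replica method. They concluded that a typical solution is isolated at every $\alpha>0$, with a minimal distance of order $N$. Efficient algorithms can still reach rare, well-connected solutions [8,9], although stable algorithms cannot reliably find isolated ones [10].

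Isolation was first proved for the symmetric perceptron [11,12]. Gong and Li [13] recently proved it for a class of models that contains the original one. They showed that, for some $c,\delta>0$, at most a fraction $e^{-c\sqrt N}$ of the solutions have another solution within distance $\delta N$. They suggested that $\sqrt N$ is the correct order of the exponent. Their theorem gives neither a matching bound nor the true values of $c$ and $\delta$.

In this work we find the exact exponent at every density below capacity, for every distance $o(N)$ and for general shapes. We also find the exact energy barrier around a typical solution. At small density we obtain the minimal distance and the potential near its zero, which corrects a coefficient in Ref. [6]. All theorems are for Gaussian patterns. Besides classical inequalities, the proofs use two known formulas for the free energy, Eqs. (3) and (B1) below.

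Section II defines the model. Section III introduces the pressure and states the basic estimates. Section IV presents and discusses the results, and Sec. V concludes. The proofs are in the appendices.

## II. THE BINARY PERCEPTRON PROBLEM

Let $\boldsymbol\xi^1,\dots,\boldsymbol\xi^M$, with $M=\lfloor\alpha N\rfloor$, be independent standard Gaussian vectors in $\mathbb R^N$. The labels are absorbed into the patterns. Fix a margin $\kappa\in\mathbb R$; Ref. [6] has $\kappa=0$. The stabilities and the energy of $\mathbf J\in\{\pm1\}^N$ are

$$u_\mu(\mathbf J)=\frac{\boldsymbol\xi^\mu\cdot\mathbf J}{\sqrt N},\qquad E(\mathbf J)=\#\{\mu:u_\mu(\mathbf J)<\kappa\}.\tag{1}$$

The solution space is $S=\{\mathbf J:E(\mathbf J)=0\}$, its size is $Z$, and $\langle\cdot\rangle$ is the uniform average over $S$ (zero if $S$ is empty). The capacity $\alpha_s(\kappa)$ is the supremum of the densities at which $\mathbb P(Z>0)$ does not tend to zero. We always assume $0<\alpha<\alpha_s(\kappa)$.

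We write $\mathbf J^A$ for $\mathbf J$ with the weights in $A\subseteq\{1,\dots,N\}$ flipped. The number of solutions at distance $k$ from $\mathbf J$ is $\mathcal N_k(\mathbf J)$. The minimal distance $d_{\min}(\mathbf J)$ is the least $k\ge1$ with $\mathcal N_k>0$.

"With high probability" (w.h.p.) refers to $N\to\infty$ at fixed $\alpha$ and $\kappa$. The standard Gaussian density, distribution function and tail are $G$, $\Phi$ and $H=1-\Phi$. We put $\mathcal R=G/H$ and $Dz=G(z)dz$.

## III. THE PRESSURE AND THE COST OF FLIPPING WEIGHTS

The entropy and the pressure are

$$s=\lim_{N\to\infty}\frac{\ln Z}{N},\qquad \Pi=-\partial_\kappa^+s,\tag{2}$$

where $\partial^+_\kappa$ is the right derivative. We will show that $N\Pi$ is also the density of stabilities at the margin.

For each $\kappa$ and all small $\alpha$, it is a theorem [14,15] that

$$s=-\frac{\hat q(1-q)}2+\int Dz\ln2\cosh(\sqrt{\hat q}\,z)+\alpha\int Dt\ln H(\tilde t),\qquad \tilde t=\frac{\kappa-\sqrt q\,t}{\sqrt{1-q}}.\tag{3}$$

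Here $q,\hat q=O(\alpha)$ solve $q=\int Dz\tanh^2(\sqrt{\hat q}z)$ and $\hat q=\frac\alpha{1-q}\int Dt\,\mathcal R^2(\tilde t)$. Wherever Eq. (3) holds on an interval of margins, it gives $\Pi=\alpha(1-q)^{-1/2}\int Dt\,\mathcal R(\tilde t)$. We do not assume replica symmetry at general $\alpha$.

A *shape* is a family $\mathcal A$ of subsets of $\{1,\dots,N\}$ that contains $\emptyset$ and at least one other set. Its Gaussian mean width is

$$W(\mathcal A)=\mathbb E\max_{A\in\mathcal A}\sum_{i\in A}z_i,$$

with independent standard Gaussians $z_i$. All the configurations $\mathbf J^A$, $A\in\mathcal A$, are solutions exactly when $u_\mu(\mathbf J)\ge\kappa+b(\boldsymbol\xi^\mu,\mathbf J)$ for every $\mu$, where

$$b(\boldsymbol\xi,\mathbf J)=\frac2{\sqrt N}\max_{A\in\mathcal A}\sum_{i\in A}\xi_iJ_i,\qquad \theta:=\mathbb E\,b=\frac{2W(\mathcal A)}{\sqrt N}.\tag{4}$$

A shape is therefore a random increase of the margin. The main point is that it costs the same entropy as a uniform increase by $\theta$.

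We call $b$ an *offset* if it has the form (4) or is a constant $\theta\ge1/(2\sqrt N)$. Shapes satisfy this lower bound on $\theta$ automatically. Define

$$Y(\mathbf J)=\#\{\mu:u_\mu(\mathbf J)<\kappa+b(\boldsymbol\xi^\mu,\mathbf J)\},\qquad Z_b=\#\{\mathbf J:Y(\mathbf J)=0\}.$$

**Proposition.** *The limit $s$ exists in probability and is positive. The pressure exists, and $\alpha\mathcal R(\kappa)\le\Pi<\infty$.*

*Fix $0<\sigma<s$. Choose $\varepsilon_N\to0$ so that $\Omega=\{Z\ge e^{(s-\varepsilon_N)N}\}$ holds w.h.p., and put $Q[X]=\mathbb E[1_\Omega\langle X\rangle]$. For every $\varepsilon>0$ and $\lambda\in(0,\infty]$ there are $\theta_0,N_0>0$ such that, for $N\ge N_0$ and every offset with $\theta\le\theta_0$,*

$$Q[Y]\le(\Pi+\varepsilon)N\theta,\tag{5}$$

$$\mathbb E\ln\frac{Z+e^{\sigma N}}{Z_b+e^{\sigma N}}\le(\Pi+\varepsilon)N\theta,\tag{6}$$

$$Q[e^{-\lambda Y}]\le\exp\left[-(1-e^{-\lambda})(\Pi-\varepsilon)N\theta\right].\tag{7}$$

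For $\lambda=\infty$ we read $e^{-\lambda Y}$ as $1_{Y=0}$. Up to a mass $o(1)$, $Q$ is the joint law of the patterns and a uniformly chosen solution. The proposition is proved in Appendices A–C.

## IV. ISOLATION OBEYS EXACT SQUARE-ROOT LAWS

Put $\Gamma=\sqrt{2/\pi}\,\Pi$. The first result gives the energy landscape around a typical solution.

**Theorem 1.** *For every $\varepsilon>0$ there are $c,\delta>0$ such that, w.h.p., all but a fraction $e^{-c\sqrt N}$ of the solutions satisfy*

$$E(\mathbf J^A)\ge(\Gamma-\varepsilon)\sqrt{|A|N}\quad\text{for all }A\text{ with }|A|\le\delta N.\tag{8}$$

*The constant is sharp. For a uniform solution $\mathbf J$ and any deterministic sets with $1\le|A|=o(N)$, we have $E(\mathbf J^A)/\sqrt{|A|N}\to\Gamma$ in probability.*

This gives the cusp of the quenched Franz-Parisi potential when the reference is a solution and the second configuration has any fixed inverse temperature $\beta\in(0,\infty)$. For $1\le k=dN=o(N)$ we have $\ln\binom Nk=o(\sqrt{kN})$, so in probability

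$$\frac1N\ln\sum_{|A|=k}e^{-\beta E(\mathbf J^A)}=-(\beta\Gamma+o(1))\sqrt d.\tag{9}$$

The second result counts the solutions that are not isolated.

**Theorem 2.** *For any deterministic shapes with $W(\mathcal A)=o(\sqrt N)$,*

$$\frac{\#\{\mathbf J:\mathbf J^A\in S\text{ for all }A\in\mathcal A\}}{Z}=\exp\left[-(2\Pi+o(1))\sqrt N\,W(\mathcal A)\right].\tag{10}$$

*Here and in the following statements, $o(1)$ tends to zero in probability.*

*(a) For $1\le k=o(N)$, the fraction of solutions with $\mathcal N_k>0$ is $\exp[-(\Gamma+o(1))\sqrt{kN}]$.*

*(b) For every sufficiently small $\delta>0$, the fraction with $d_{\min}\le\delta N$ is $\exp[-(\Gamma+o(1))\sqrt N]$.*

*(c) Let $n\to\infty$ with $n\le\sqrt N/\ln N$. The fraction whose connected cluster under single flips has at least $n$ elements is $\exp[-(2\Pi+o(1))\sqrt{2N\ln n}]$.*

Part (b) proves the order suggested in Ref. [13] and identifies the constant.

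The third result locates the nearest solution. Define

$$I=-\int_0^\infty\ln\Phi(y)\,dy\approx0.48,\qquad d_*=\left(\frac{I\,\mathcal R(\kappa)\,\alpha}{\ln(1/\alpha)}\right)^2.\tag{11}$$

**Theorem 3.** *Fix $\kappa\in\mathbb R$, $\varepsilon>0$ and $x>1$. For every sufficiently small $\alpha$, a uniform solution satisfies w.h.p.*

$$(1-\varepsilon)d_*N\le d_{\min}\le(1+\varepsilon)d_*N,\tag{12}$$

$$\left|\frac{\ln\mathcal N_{\lfloor xd_*N\rfloor}}{2Nd_*\ln(1/\alpha)}-(x-\sqrt x)\right|\le\varepsilon.\tag{13}$$

At zero margin, $d_{\min}/N\sim(2I^2/\pi)\,\alpha^2/\ln^2(1/\alpha)$. Equation (13) says that, beyond its zero and on the scale $d_*$, the zero-temperature potential is $d\ln(1/d)-2I\alpha\mathcal R(\kappa)\sqrt d$ to leading order.

The slope given in Appendix B of Ref. [6] integrates to the same expression with $\sqrt{2/\pi}$ in place of $I$. It would overestimate $d_{\min}$ by a factor of about $2.8$. At the formal level, the reason is that the parameter $\hat r$ is absorbed there into a finite constant, although it diverges as $d^{-1/2}$. Keeping it replaces $\sqrt{2/\pi}$ by $\sqrt{2/\pi}-\int_0^\infty\mathcal R^2(-y)\,dy=I$. The qualitative conclusion of Ref. [6] is unaffected.

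## V. CONCLUSION

Throughout the satisfiable phase, the pressure fixes both the barrier around a typical solution and the abundance of solutions with close neighbors. At small density, the minimal distance and the potential near its zero are explicit.

Two questions remain. We have not determined $d_{\min}/N$ at a general fixed density. Our proofs also use Gaussian patterns, whereas Ref. [6] uses $\pm1$ patterns and the one-sided bound of Ref. [13] allows general entries. For $\pm1$ patterns we expect, but have not proved, that Eq. (10) holds with random signs in place of the $z_i$ in the definition of $W$.

## Appendix A: Derivation of the cost of one pattern

In this appendix $C,c>0$ depend only on $\kappa$ and on an arbitrary $\sigma>0$. Truncating the logarithm and adding one constraint at a time follows Refs. [14,16].

**Offsets.** For $A\in\mathcal A$ we have $W\ge\sqrt{|A|/2\pi}$, so $|A|\le\pi N\theta^2/2$. Every offset is therefore a nonnegative convex function of $\boldsymbol\xi$ with

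$$\|\nabla b\|_2\le\sqrt{2\pi}\,\theta,\qquad\|\nabla b\|_1\le\pi\theta^2\sqrt N,\qquad\mathbb P(b>\theta(1+y))\le e^{-y^2/4\pi}\quad(y\ge0).\tag{A1}$$

The last bound is Gaussian concentration.

Given $\mathbf J$, write $\boldsymbol\xi=u\mathbf J/\sqrt N+\boldsymbol\xi_\perp$, where $u$ and $\boldsymbol\xi_\perp$ are independent. Put $b^\perp=b(\boldsymbol\xi_\perp,\mathbf J)$. By (A1) and Jensen's inequality,

$$|b-b^\perp|\le\pi\theta^2|u|,\qquad\mathbb E\,b^\perp\le\theta.\tag{A2}$$

**Separated replicas.** Let $u_1,\dots,u_n$ be jointly Gaussian standard variables with correlations at most $1-\delta_0$. Compare them by Slepian's inequality with $\sqrt{1-\delta_0}\,z_0+\sqrt{\delta_0}\,z_\gamma$, and split according to whether $\max_{\gamma\ge1} z_\gamma\le\sqrt{\ln n}$. This gives

$$\mathbb P\left(\max_\gamma u_\gamma\le t+\tfrac12\sqrt{\delta_0\ln n}\right)\le C_{t,\delta_0}\,n^{-c_{\delta_0}}.\tag{A3}$$

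Given weights $0\le\omega(\mathbf J)\le1$, define the sub-probability measure $\nu=\omega/(\sum\omega+e^{\sigma N})$. Multiplying $\omega$ by a function $0\le U\le1$ lowers $\ln(\sum\omega+e^{\sigma N})$ by

$$-\ln[1-\nu(1-U)]=\sum_{n\ge1}\frac{[\nu(1-U)]^n}n.\tag{A4}$$

Choose $\delta_0=\delta_0(\sigma)$ so that, for large $N$, at most $e^{\sigma N/2}$ configurations have absolute overlap above $1-\delta_0$ with a given one. Call a tuple $\mathbf J^1,\dots,\mathbf J^n$ *separated* if no pair has such an overlap. The atoms of $\nu$ are at most $e^{-\sigma N}$. The tuples that are not separated thus have $\nu^{\otimes n}$-mass at most $n^2e^{-\sigma N/2}$.

For a fresh pattern, put

$$a=\nu(u<\kappa),\qquad a'=\nu(u<\kappa+b),\qquad T_\eta=\nu(\kappa\le u<\kappa+\eta).$$

For a separated tuple let $u_\gamma,b_\gamma$ be the stabilities and offsets, with maxima $u^*,b^*$. For small $\theta$, (A1) and (A3) give

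$$\mathbb E(b^*)^2\le C\theta^2\ln2n,\qquad\mathbb P(u^*\le\kappa+2+b^*)\le Cn^{-c}.\tag{A5}$$

With $n_1=\lfloor e^{\sigma N/8}\rfloor$, it follows that

$$\mathbb E\,a^n\le\mathbb E\,a'^n\le Cn^{-c}\quad(n\le n_1),\qquad\sum_{n>n_1}\frac{\mathbb E\,a'^n}n\le Ce^{-cN}.\tag{A6}$$

For the sum, use $a'^n\le a'^{n_1}$ up to $n=e^{2N}$, and $a'\le1-e^{-N}$ beyond.

**Lemma 1.** *For every $\varepsilon>0$ and every sufficiently small $\eta>0$ there are $\theta_0,N_0$ such that, for all $N\ge N_0$, all $\omega$ and all offsets with $\theta\le\theta_0$,*

$$\mathbb E\ln\frac{1-a}{1-a'}\le\theta\min\left\{C,\ \frac1\eta\,\mathbb E\frac{T_\eta}{1-a}+\varepsilon\right\}.\tag{A7}$$

*These choices depend only on $\kappa$, $\sigma$, $\varepsilon$ and $\eta$.*

*Proof.* The left side is $\sum_nD_n/n$, where

$$D_n=\mathbb E(a'^n-a^n)=\int\mathbb P(\mathcal D)\,d\nu^{\otimes n},\qquad\mathcal D=\{u^*\ge\kappa,\ u_\gamma<\kappa+b_\gamma\text{ for all }\gamma\}.$$

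Terms with $n>n_1$, and nonseparated tuples with $n\le n_1$, contribute at most $Ce^{-cN}$. This is negligible compared with $\theta$. Fix a separated tuple.

*Large $n$.* We adapt a monotonicity argument used to bound the density of a Gaussian maximum [17]. On $\mathcal D\cap\{u^*>\kappa+1\}$ we have $b^*>1$ and $u^*\le\kappa+b^*$.

On $\mathcal D\cap\{u^*\le\kappa+1\}$, let $\gamma$ be the almost surely unique maximizer. By (A2), $u_\gamma\in[\kappa,\kappa+b_\gamma^\perp+C\theta^2]$. Fix the part of the pattern orthogonal to $\mathbf J^\gamma$. If $\gamma$ is the maximizer for some value $u_\gamma\le\kappa+1$, it remains so for all $u_\gamma\in[\kappa+1,\kappa+2]$. Hence this case has probability at most

$$C\,\mathbb E\left[(b_\gamma^\perp+\theta^2)\,1\{u_\gamma=u^*\in[\kappa+1,\kappa+2]\}\right].$$

Sum over $\gamma$, and use (A2), (A5) and the Cauchy-Schwarz inequality:

$$\mathbb P(\mathcal D)\le C\,\mathbb E\left[(b^*+\theta)1\{u^*\le\kappa+2+b^*\}\right]\le C\theta n^{-c}.$$

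This proves the bound $C\theta$. It also shows that the terms with $n>n_0$ contribute at most $C\theta n_0^{-c}$.

*Bounded $n$.* For $n\le n_0$ we use $D_n/n\le\mathbb E[(a'-a)a'^{n-1}]$. The right side is the integral of

$$p=\mathbb P(\kappa\le u_1<\kappa+b_1,\ u_\gamma<\kappa+b_\gamma\text{ for }\gamma\ge2).$$

Let $R_\gamma=\mathbf J^1\cdot\mathbf J^\gamma/N$ and $y_\gamma=u_\gamma-\kappa-R_\gamma(u_1-\kappa)$. These variables are independent of $u_1$ and have variances at least $\delta_0$. Let $y^*=\max_{\gamma\ge2}y_\gamma$, with $y^*=-\infty$ if $n=1$. Let $f$ equal $1$ below $2\eta$, equal $0$ above $3\eta$, and be linear in between.

At fixed $n_0$ and $\eta$, the event $b^*>\eta$ has probability $o(\theta)$ as $\theta\to0$. Outside it, the event defining $p$ forces $y^*\le2\eta$. Integrating over $u_1$ gives

$$p\le(G(\kappa)+\eta)\,\mathbb E[b_1^\perp f(y^*)]+o(\theta).$$

The Gaussian covariance formula writes $\mathrm{Cov}(b_1^\perp,f(y^*))$ as an average of inner products of their gradients. Each $\nabla y_\gamma$ is orthogonal to $\mathbf J^1$ and has entries of size at most $2/\sqrt N$. By (A1), the covariance is at most $2\pi\theta^2/\eta$. The $y_\gamma$ have bounded densities, so

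$$p\le\theta\left[G(\kappa)\,\mathbb P(y^*<-\eta)+Cn\eta\right]+o(\theta).$$

On the other hand,

$$\mathbb P(\kappa\le u_1<\kappa+\eta,\ u_\gamma<\kappa\text{ for }\gamma\ge2)\ge\eta(G(\kappa)-\eta)\,\mathbb P(y^*<-\eta).$$

The integral of this left side over all tuples is $\mathbb E[T_\eta a^{n-1}]$. Summing over $n$ gives

$$\sum_n\frac{D_n}n\le\theta\left[\frac1\eta\mathbb E\frac{T_\eta}{1-a}+Cn_0^2\eta+Cn_0^{-c}\right]+o(\theta)+Ce^{-cN}.$$

Choose $n_0$, $\eta$, $\theta_0$ and $N_0$, in this order. ∎

## Appendix B: Derivation of the entropy and the pressure

We use the main theorem of the preprint [18]; see Ref. [19] for related results. It states that for every $\alpha>0$ and every bounded Borel $f$, in mean and in probability,

$$\frac1N\ln\sum_{\mathbf J}e^{\sum_\mu f(u_\mu)}\to\mathcal P(f)=\ln2+\inf_q\{\alpha V_f(q)+S_{\rm I}(q)\}.\tag{B1}$$

The infimum is over nondecreasing paths $q:(0,1)\to[0,1]$, and $S_{\rm I}$ does not depend on $f$. For a step path, $V_f(q)$ is obtained by applying to $f$ finitely many maps

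$$U\mapsto\zeta^{-1}\ln\int Dz\,e^{\zeta U(\cdot+\sqrt vz)}$$

and evaluating at zero. The parameters $\zeta\in[0,1]$ and $v\ge0$ depend only on $q$, and $\zeta=0$ means a plain average. For other paths $V_f$ is defined by continuity.

We need only the existence of the limit and the following consequence. For bounded Borel $\psi$,

$$t\mapsto\mathcal P(f+t\psi)-\tfrac12\alpha t^2\|\psi\|_\infty^2\quad\text{is concave.}\tag{B2}$$

To see this, let one map send $U$ to $\tilde U$. Let $\mathsf K$ be the Gaussian average tilted by $e^{\zeta U}$, and let dots denote $t$-derivatives. Then $\dot{\tilde U}=\mathsf K\dot U$ and $\ddot{\tilde U}=\mathsf K\ddot U+\zeta\,\mathrm{Var}_{\mathsf K}\dot U$. Hence $\ddot{\tilde U}+\dot{\tilde U}^2\le\mathsf K(\ddot U+\dot U^2)$, and induction gives $\ddot V\le\|\psi\|_\infty^2$. Limits and infima preserve concavity.

**Hard constraints.** Fix a smooth bounded $g$, with bounded derivative, that vanishes on $[\kappa,\infty)$ and is positive elsewhere. Define $s=\inf_{\beta>0}\mathcal P(-\beta g)$.

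Replace the factors $e^{-\beta g(u_\mu)}$ by $1\{u_\mu\ge\kappa\}$ one at a time. By (A4) and (A6), each step lowers the truncated logarithm by a nonnegative amount with mean at most

$$n_0\int_{-\infty}^\kappa Dz\,e^{-\beta g(z)}+Cn_0^{-c}+o(1).$$

Let $N$, then $\beta$, then $n_0$ tend to infinity. For every $\sigma>0$, every density and every margin, we obtain

$$N^{-1}\ln(Z+e^{\sigma N})\to\max(s,\sigma)\quad\text{in }L^1.\tag{B3}$$

If $s\le0$, then $Z\le e^{o(N)}$ w.h.p. Each further pattern multiplies the conditional mean of $Z$ by $H(\kappa)<1$, so w.h.p. there would be no solution at any larger density. Thus $\alpha<\alpha_s$ implies $s>0$, and $N^{-1}\ln Z\to s$ in probability.

Now fix $\sigma$, $\Omega$ and $Q$ as in the proposition. On $\Omega$, the ratio $e^{\sigma N}/Z$ is exponentially small.

**Concentration of the stabilities.** Let $v_\mu=v(\boldsymbol\xi^\mu,\mathbf J)$ be uniformly bounded. Suppose that, for some $\beta$ and all large $N$,

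$$\mathbb E\ln\sum_{\mathbf J}e^{\sum_\mu[v_\mu-\beta g(u_\mu)]}\le(s+h)N.$$

The logarithm has bounded differences in the patterns. Azuma's inequality and the definition of $\Omega$ then give, for each $h'>h$, a constant $c>0$ with

$$Q\Big(\sum_\mu v_\mu\ge h'N\Big)\le e^{-cN}.\tag{B4}$$

By (B2), for each bounded $\psi$ there is a number $m(\psi)$ such that, for all $t$,

$$\inf_\beta\mathcal P(-\beta g+t\psi)\le s+t\,m(\psi)+\tfrac12\alpha t^2\|\psi\|_\infty^2.$$

Apply (B4) to $v_\mu=t\psi(u_\mu)$, with small $t$ of either sign. For every $\varepsilon>0$ there is $c>0$ with

$$Q\Big(\Big|\sum_\mu\psi(u_\mu)-m(\psi)N\Big|>\varepsilon N\Big)\le e^{-cN}.\tag{B5}$$

Let $K_\eta$ count the stabilities in the *window* $[\kappa,\kappa+\eta)$, and let $m_\eta$ be the corresponding value of $m$.

**Proof of Eq. (5).** Take $\omega$ to be the indicator of the first $M-1$ constraints. By symmetry of the patterns,

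$$Q[Y]\le(1+o(1))M\,\mathbb E\frac{a'-a}{1-a},\qquad M\,\mathbb E\frac{T_\eta}{1-a}=N(m_\eta+o(1)).$$

Since $y\le-\ln(1-y)$, Lemma 1 gives $Q[Y]\le N\theta(m_\eta/\eta+\alpha\varepsilon+o(1))$. For a constant offset, $Y=K_\theta$ on $S$. Thus, with the $\eta$ and $\theta_0$ of Lemma 1,

$$\frac{m_\theta}\theta\le\frac{m_\eta}\eta+\alpha\varepsilon\qquad(0<\theta\le\theta_0).\tag{B6}$$

It follows that $\limsup_{\theta\to0}m_\theta/\theta$ is finite and at most $\liminf_{\eta\to0}m_\eta/\eta$. We define

$$\Pi=\lim_{\eta\to0}m_\eta/\eta,$$

and Eq. (5) follows. Agreement with Eq. (2) is shown in Appendix C.

**Proof of Eq. (6).** Let $S_j\subseteq S$ be the solution set when the first $j$ constraints carry the offset, and put $F_j=\ln(|S_j|+e^{\sigma N})$. Lemma 1 applies to each difference $F_{j-1}-F_j$. In particular, $\mathbb E(F_0-F_j)\le CM\theta$.

At step $j$, symmetry of the patterns $\mu\ge j$ gives

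$$\mathbb E\frac{T_\eta}{1-a}=\mathbb E\Big[e^{-F_{j-1}}\sum_{\mathbf J\in S_{j-1}}\bar K_j(\mathbf J)\Big],\tag{B7}$$

where $\bar K_j$ is the proportion of the indices $\mu\ge j$ that lie in the window.

Let $j\le(1-\varepsilon)M$. The measure $Q$ is invariant under permutations of the patterns. By (B5) and Hoeffding's bound for sampling without replacement [20],

$$Q(\bar K_j>m_\eta/\alpha+\varepsilon\eta)\le e^{-c_1N},$$

where $c_1>0$ depends on neither the offset nor $j$. These exceptional solutions contribute to (B7) at most

$$\mathbb P(\Omega^c)+\mathbb P(F_0-F_{j-1}>c_1N/2)+e^{-c_1N/2}\le2C\alpha\theta/c_1+o(1).$$

This is below $\varepsilon\eta$ for small $\theta$ and large $N$. Lemma 1 now gives $\mathbb E(F_{j-1}-F_j)\le\theta[m_\eta/(\alpha\eta)+3\varepsilon]$. Each of the remaining steps, at most $\varepsilon M+1$ in number, costs at most $C\theta$. Summing, with $\varepsilon$ and $\eta$ small, proves Eq. (6).

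## Appendix C: Proof of Eq. (7) and of Theorems 1 and 2

Gong and Li [13] decouple the factor $1/Z$ by applying the Harris inequality [21] to Poissonized counts of constraints. We apply the same inequality to the stabilities. This allows conditioning on the nearly tight constraints, which yields the sharp constant.

Fix a finite partition of $\mathbb R$ into intervals, one of which is $(-\infty,\kappa)$. For each $\mathbf J$, let the $\sigma$-field $\mathcal G_{\mathbf J}$ record all the $\boldsymbol\xi_\perp^\mu$ and the interval containing each $u_\mu(\mathbf J)$.

**Lemma 2.** *For each $\mathbf J$, let $X_{\mathbf J}\ge0$ be bounded and nondecreasing in each $u_\mu(\mathbf J)\in[\kappa,\infty)$ when the $\boldsymbol\xi^\mu_\perp$ are fixed. Let $B_{\mathbf J}\in\mathcal G_{\mathbf J}$ be an event on which $\mathbf J\in S$ and $\mathbb E[X_{\mathbf J}|\mathcal G_{\mathbf J}]\le y$. Then $\mathbb E\langle X_{\mathbf J}1_{B_{\mathbf J}}\rangle\le(N+1)y$.*

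*Proof.* Let $Z_+(\mathbf J)=\#\{\mathbf w\in S:\mathbf w\cdot\mathbf J\ge0\}\le Z$. Since

$$u_\mu(\mathbf w)=\frac{\mathbf w\cdot\mathbf J}N\,u_\mu(\mathbf J)+\frac{\boldsymbol\xi_\perp^\mu\cdot\mathbf w}{\sqrt N},$$

$Z_+(\mathbf J)$ is nondecreasing in each $u_\mu(\mathbf J)$. These variables are independent given $\mathcal G_{\mathbf J}$. The Harris inequality therefore gives

$$\mathbb E\frac{X_{\mathbf J}1_{B_{\mathbf J}}}{Z}\le\mathbb E\frac{X_{\mathbf J}1_{B_{\mathbf J}}}{Z_+(\mathbf J)}\le y\,\mathbb E\frac{1\{\mathbf J\in S\}}{Z_+(\mathbf J)}.$$

It remains to show that $\sum_{\mathbf J\in S}1/Z_+(\mathbf J)\le N+1$, for which we use the Caro-Wei argument [22]. Order $S$ at random, and select $\mathbf J$ if it comes first among the solutions counted by $Z_+(\mathbf J)$. The sum is the mean number selected. The selected vectors have pairwise negative inner products, and a set of such vectors in $\mathbb R^N$ has at most $N+1$ elements. ∎

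As a first application, use the partition into two intervals. Let $X_{\mathbf J}$ indicate that $K_\eta$ is below $1-\varepsilon$ times its conditional mean $M[1-H(\kappa+\eta)/H(\kappa)]$. Then $y$ is exponentially small, so $m_\eta\ge\alpha[1-H(\kappa+\eta)/H(\kappa)]$. Hence $\Pi\ge\alpha\mathcal R(\kappa)$.

**The offsets inside the window.** Fix $0<\varepsilon<1$ and $\eta>0$. By (A1) there is $L=L(\varepsilon)\ge1$ such that $\tau=\min(b/\theta,L)$ has mean at least $1-\varepsilon/2$. We claim that, for small $\theta$ and large $N$,

$$Q\Big(\sum_{\mu\in\text{window}}\tau_\mu<\left[(1-\varepsilon)m_{(1-\varepsilon)\eta}-\varepsilon\eta\right]N\Big)\le e^{-c_2N},\tag{C1}$$

where $c_2>0$ does not depend on the offset.

Let $0\le\chi\le1$ be smooth, equal to $1$ below $\kappa+(1-\varepsilon)\eta$, and equal to $0$ above $\kappa+\eta$. Put $t=\varepsilon/(2L^2)$. Then $\mathbb E\,e^{t'(1-\varepsilon-\tau)}\le1$ for $0\le t'\le t$. Consider

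$$\Psi(\boldsymbol\xi,\boldsymbol\xi')=\ln\sum_{\mathbf J}\exp\sum_\mu\left\{-\beta g(u_\mu)+t\chi(u_\mu)\left[1-\varepsilon-\tau(\boldsymbol\xi'^\mu,\mathbf J)\right]\right\},$$

where the $u_\mu$ are computed from $\boldsymbol\xi$. If $\boldsymbol\xi'$ is an independent copy of $\boldsymbol\xi$, Jensen's inequality gives $\mathbb E\Psi\le N(\mathcal P(-\beta g)+o(1))$.

Now raise the correlation of $\boldsymbol\xi$ and $\boldsymbol\xi'$ from $0$ to $1$. By Gaussian integration by parts, the derivative of $\mathbb E\Psi$ is $\sum_{\mu,i}\mathbb E\,\partial^2\Psi/\partial\xi_i^\mu\partial\xi_i'^\mu$. For each $\mu$, this consists of three Gibbs averages of bounded factors times $\nabla u(\mathbf J)\cdot\nabla\tau(\mathbf J')$, where $\mathbf J'$ is $\mathbf J$ or a second replica. By (A1), this inner product is at most $\pi\theta$ in absolute value. Therefore

$$\mathbb E\Psi(\boldsymbol\xi,\boldsymbol\xi)\le N\left[\mathcal P(-\beta g)+C_{\alpha,\beta,\varepsilon,\eta}\,\theta+o(1)\right].$$

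Choose $\beta$ large and then $\theta$ small. By (B4), $\sum_\mu\chi(u_\mu)(1-\varepsilon-\tau_\mu)\le\varepsilon\eta N/2$ outside an exponentially small $Q$-mass. Together with (B5) for $K_{(1-\varepsilon)\eta}$, this proves (C1).

**Proof of Eq. (7).** Apply Lemma 2 with the partition at $\kappa$ and $\kappa+\eta$, and with $X_{\mathbf J}=e^{-\lambda Y}$. This function is nondecreasing because $|\partial b/\partial u|\le\pi\theta^2<1$. Put $\tau^\perp=\min(b^\perp/\theta,L)$ and

$$B_{\mathbf J}=\Big\{\mathbf J\in S,\ \sum_{\mu\in\text{window}}\tau_\mu^\perp\ge\left[(1-\varepsilon)m_{(1-\varepsilon)\eta}-2\varepsilon\eta\right]N\Big\}.$$

By (A2) and (C1), $Q(B_{\mathbf J}^c)\le e^{-c_2N}$ for small $\theta$.

An index in the window contributes to $Y$ whenever $u_\mu<\kappa+\theta\tau_\mu^\perp-C\theta^2$. If $L\theta\le\eta$, this has conditional probability at least $(1-C\eta)(\theta\tau_\mu^\perp-C\theta^2)/\eta$. Thus on $B_{\mathbf J}$, for small $\theta$,

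$$\mathbb E[e^{-\lambda Y}|\mathcal G_{\mathbf J}]\le\exp\left\{-(1-e^{-\lambda})(1-C\eta)\left[(1-\varepsilon)\frac{m_{(1-\varepsilon)\eta}}\eta-3\varepsilon\right]N\theta\right\}.$$

The square bracket tends to $\Pi$ as $\varepsilon,\eta\to0$. The factor $N+1$ and the term $e^{-c_2N}$ are absorbed because $\sqrt N/2\le N\theta\le\theta_0N$, with $\theta_0$ chosen after $c_2$. This proves Eq. (7).

**Proof of Eqs. (2) and (10).** Let $D\ge0$ be the logarithm in Eq. (6). Equation (7) with $\lambda=\infty$ and Markov's inequality give $D\ge(\Pi-2\varepsilon)N\theta$ w.h.p., for small $\theta$.

For a fixed constant offset, $Z_b$ counts the solutions at margin $\kappa+\theta$. By (B3), $D/N\to s(\kappa)-\max\{s(\kappa+\theta),\sigma\}$. This limit lies between $(\Pi-2\varepsilon)\theta$ and $(\Pi+\varepsilon)\theta$. Hence $\Pi=-\partial_\kappa^+s$, which completes the proposition.

For shapes with $\theta\to0$, the nonnegative variable $D/(N\theta)$ is at least $\Pi-o(1)$ w.h.p., and its mean is at most $\Pi+o(1)$. It therefore tends to $\Pi$ in probability. Since $D=o(N)$, the terms $e^{\sigma N}$ are negligible, and Eq. (10) follows.

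**Proof of Theorem 1.** Take $\mathcal A=\{\emptyset,A\}$ with $|A|=k\ge1$. Then $\Pi N\theta=\Gamma\sqrt{kN}$, and $Y=E(\mathbf J^A)$ on $S$. Equation (7) with small $\lambda$ gives

$$Q\big(Y\le(\Gamma-\varepsilon)\sqrt{kN}\big)\le e^{-c\sqrt{kN}}.$$

For $k\le\delta N$ with $\delta$ small, $\ln\binom Nk\le c\sqrt{kN}/2$. A union bound and Markov's inequality prove Eq. (8). Sharpness follows from this lower bound and the mean bound (5), as it did for $D$. ∎

**Proof of Theorem 2(a)–(c).** For (a), the lower bound is Eq. (10) for one set $A$. The upper bound follows by summing Eq. (7), with $\lambda=\infty$, over the $e^{o(\sqrt{kN})}$ sets of size $k$.

For (b), the same sum is at most $e^{-\Gamma\sqrt{kN}/2}$ for every $k\le\delta N$, if $\delta$ is small. Distances $k\ge4$ thus contribute at most $Ne^{-\Gamma\sqrt N}$ in mean. Part (a) covers $k\le3$.

For (c), the star $\{\emptyset,\{1\},\dots,\{n-1\}\}$ has width $(1+o(1))\sqrt{2\ln n}$, which gives the lower bound. There are at most $(eN)^n=e^{O(\sqrt N)}$ connected shapes of size $n$, each of width at most $\sqrt{2n\ln n}=o(\sqrt N)$. Each contains at least $n/2$ sets of equal parity, which are at mutual distances at least $2$. The Sudakov-Fernique inequality gives $W\ge(1-o(1))\sqrt{2\ln n}$. Summing Eq. (7) over these shapes gives the upper bound. ∎

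## Appendix D: Proof of Theorem 3

Put $\rho=\mathcal R(\kappa)$, $\Lambda=\ln(1/\alpha)$ and $\ell=-\ln\Phi$. Constants are now independent of $\alpha$ and $N$. The symbol $o_\alpha(1)$ denotes a term that vanishes when $N\to\infty$ and then $\alpha\to0$.

Let $P_{\rm pl}$ be the planted law, in which $\mathbf J$ is uniform and the patterns are conditioned on $\mathbf J\in S$. Expanding Eq. (3) gives $s=\ln2+\alpha\ln H(\kappa)+O(\alpha^2)$. The usual planting comparison [23] then gives, for every event $\mathcal E$,

$$Q(\mathcal E)\le e^{-(s-\varepsilon_N)N}\,2^NH(\kappa)^M\,P_{\rm pl}(\mathcal E)\le e^{C\alpha^2N}P_{\rm pl}(\mathcal E).\tag{D1}$$

For $|A|=k=dN$, we have $\mathbf J^A\in S$ exactly when $z_\mu(A)\le y_\mu$ for all $\mu$, where

$$z_\mu(A)=\frac{\sum_{i\in A}\xi^\mu_{\perp,i}J_i}{\sqrt{k(1-d)}},\qquad y_\mu=y(u_\mu)=\frac{(1-2d)u_\mu-\kappa}{2\sqrt{d(1-d)}}.$$

Under $P_{\rm pl}$, the $z_\mu(A)$ are standard Gaussians, independent of the $y_\mu$. The $y_\mu$ are independent and at least $y(\kappa)=O(\sqrt d)$. For $d=O(d_*)$ and fixed $L$, their density on $[y(\kappa),L]$ is $2\rho\sqrt d\,(1+o_\alpha(1))$.

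### 1. Upper bound on the number of neighbors

Fix $x>0$ and a small $\varepsilon>0$, and let $1\le k\le xd_*N$. Put $M_d=2\rho\sqrt d\,M$. Choose $L$ with $\int_0^L\ell\ge I-\varepsilon$, and let $f(y)=\ell(y)1\{y\le L\}$. By Chernoff's bound, the event

$$\mathcal T=\Big\{\sum_\mu f(y_\mu)\ge(I-2\varepsilon)M_d\Big\}$$

fails with planted probability at most $e^{-cM_d}$.

Uniformly in $z$,

$$\mathbb E_{\rm pl}\left[e^{f(y_\mu)}1\{y_\mu\ge z\}\right]\le1+2\rho\sqrt d\,[\phi(z)+o_\alpha(1)],\qquad\phi(z)=\int_0^L\left(\frac{1\{y\ge z\}}{\Phi(y)}-1\right)dy.$$

The function $\phi$ is bounded by $L$ and has Gaussian mean zero.

Let $B_{\mathbf J}$ be the event that $\mathbf J\in S$ and $\sum_\mu\phi(z_\mu(A))\le\varepsilon M$ for all $A$ with $1\le|A|\le xd_*N$. There are $e^{O(\alpha^2N)}$ such sets, so Hoeffding's inequality gives $P_{\rm pl}(B_{\mathbf J}^c)\le e^{-c\alpha N}$. By (D1), $Q(B_{\mathbf J}^c)\to0$ for small $\alpha$.

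Condition on the $\boldsymbol\xi_\perp^\mu$, and bound $1_{\mathcal T}$ by $\exp[\sum_\mu f(y_\mu)-(I-2\varepsilon)M_d]$. On $B_{\mathbf J}$, the event $\mathcal T\cap\{\mathbf J^A\in S\}$ then has probability at most $e^{-(I-4\varepsilon)M_d}$. The indicator of $\mathcal N_k\ge t$ is nondecreasing in the $u_\mu$. Lemma 2, with the partition into two intervals, gives

$$Q(\mathcal N_k\ge t,\ B_{\mathbf J})\le(N+1)\left[e^{-cM_d}+t^{-1}e^{Nd\ln(e/d)-(I-4\varepsilon)M_d}\right].\tag{D2}$$

The function $\sqrt d\ln(e/d)$ increases for small $d$. At $d=xd_*$ it equals $(2+o_\alpha(1))\sqrt x\,\rho I\alpha$. Also $M_d\ge c\alpha\sqrt N$.

For $x<1$, take $t=1$ and $\varepsilon$ small, and sum (D2) over $k$. This proves the lower bound in Eq. (12). For $x>1$, (D2) gives the upper bound in Eq. (13).

### 2. A Gaussian inequality

There is $y_0>0$ such that standard Gaussians $z,z'$ with correlation $t\in[0,1]$ satisfy

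$$\mathbb P(z\le y,\ z'\le y)\le\Phi(y)^{2-t}\qquad(y\ge-y_0).\tag{D3}$$

The two sides agree at $t=0$ and $t=1$. The $t$-derivative of the left side is $e^{-y^2/(1+t)}/(2\pi\sqrt{1-t^2})$. The derivative of left minus right therefore has the sign of

$$h(t)=-\frac{y^2}{1+t}-\frac12\ln(1-t^2)-t\ell-\ln(2\pi\Phi^2\ell),$$

where $\Phi$ and $\ell$ are evaluated at $y$.

For $y\ge0$, enclosing the square $[-y,y]^2$ in a disc gives $(2\Phi-1)^2\le1-e^{-y^2}$. Concavity of the logarithm gives $(1-\Phi)/\Phi\le\ell/\ln2$. Therefore

$$e^{-y^2}\le4\Phi(1-\Phi)\le\frac4{\ln2}\Phi^2\ell<2\pi\Phi^2\ell.$$

So $h(0)<0$. By continuity, this persists for slightly negative $y$.

If $y^2\le1/2$, then $h$ is convex. If $y>1/\sqrt2$, then $h'\ge\frac12(1+t)^{-2}+t-\ell\ge\frac12-\ell>0$. In both cases $h$ changes sign once, from negative to positive. This proves (D3).

### 3. Lower bound on the number of neighbors

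Fix $x>1$. Put $k=\lfloor xd_*N\rfloor$, $n=k\Lambda$ and $v=2(1-x^{-1/2})$. We show that $\ln\mathcal N_k\ge(v-o_\alpha(1))n$ w.h.p. This is the lower bound in Eq. (13). For $x$ near $1$, it also gives the upper bound in Eq. (12).

**Step 1: the thresholds.** Take $\sigma=1/4$, so that $\eta$ and $\theta_0$ in (B6) do not depend on $\alpha$. For small $\eta$ and then small $\alpha$, (D1) and Hoeffding's inequality give $m_\eta\le\alpha\eta(\rho+2\varepsilon)$. Thus $m_\theta\le\alpha\theta(\rho+3\varepsilon)$ for all $\theta\le\theta_0$, while $m_\theta\le\alpha$ always.

Let $f$ be $\ell$ or $\sqrt H$. On $S$ we have

$$\sum_\mu f(y_\mu)=-\int_0^\infty K_\theta\,\partial_\theta f(y(\kappa+\theta))\,d\theta.$$

The function $f(y(\cdot))$ is bounded on $[\kappa,\infty)$ and converges uniformly as $k/N\to xd_*$. By (B5) and bounded convergence, the sum divided by $N$ concentrates at a value no larger than

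$$\alpha(\rho+3\varepsilon)\int_0^\infty f(y(\kappa+\theta))\,d\theta+\alpha f(y(\kappa+\theta_0))=2\alpha\sqrt d\left[(\rho+3\varepsilon)\int_0^\infty f+o_\alpha(1)\right].$$

Since $\varepsilon$ is arbitrary, w.h.p.

$$\Sigma:=\sum_\mu\ell(y_\mu)\le(2x^{-1/2}+o_\alpha(1))\,n,\qquad\sum_\mu\sqrt{H(y_\mu)}\le Cn.\tag{D4}$$

We now work under $P_{\rm pl}$, conditionally on thresholds that satisfy (D4). Fix a new $\varepsilon\in(0,v/6)$.

**Step 2: the second moment.** Replace $z_\mu(A)$ for the moment by $\zeta_\mu(A)=k^{-1/2}\sum_{i\in A}\xi_i'^\mu$, where the $\xi_i'^\mu$ are independent standard Gaussians. Call a set of size $k$ *admissible* if $\zeta_\mu(A)\le y_\mu$ for all $\mu$.

Take $\lceil\Lambda^3\rceil$ disjoint blocks of $N'=\lfloor N/\lceil\Lambda^3\rceil\rfloor$ indices. Let $X$ count the admissible sets in one block. Since $\ln(N'/k)=(2+o_\alpha(1))\Lambda$,

$$\mathbb E X=\binom{N'}ke^{-\Sigma}\ge e^{(v-o_\alpha(1))n}.$$

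Let $A,A'$ be independent uniform $k$-subsets of the block. By (D3) and the comparison of sampling with and without replacement [20],

$$\frac{\mathbb EX^2}{(\mathbb EX)^2}\le\mathbb E\,e^{|A\cap A'|\Sigma/k}\le\left(1+\frac k{N'}e^{\Sigma/k}\right)^k\le2^k.$$

The Paley-Zygmund inequality gives $\mathbb P(X\ge\mathbb EX/2)\ge2^{-k-2}$.

**Step 3: concentration.** We amplify this probability by concentration, in the manner of Ref. [24]. Let $F=\ln(X+e^{\varepsilon n})$. Given the other patterns, adding pattern $\mu$ lowers $F$ by $\Delta_\mu=-\ln(1-a)$, which lies in $[0,3n]$. As in (A4), $a=\nu(\zeta_\mu>y_\mu)$, where the sub-probability measure $\nu$ has atoms at most $e^{-\varepsilon n}$.

Put $\delta_0=\varepsilon/5$. For small $\alpha$, the number of sets $A'$ with $|A\cap A'|>(1-\delta_0)k$ is at most

$$2^k\left(\frac{eN}{\delta_0k}\right)^{\delta_0k}\le e^{\varepsilon n/2}.$$

Applying (A3) to $-\zeta_\mu$ gives $\mathbb E\,a^j\le Cj^{-c}$ for $j\le e^{\varepsilon n/8}$. Now $\mathbb P(\Delta_\mu\ge\ln j)\le4\,\mathbb E\,a^j$ for $j\ge2$, and $\Delta_\mu\le3n$. Hence $\mathbb P(\Delta_\mu>t)\le Ce^{-ct}$ for all $t\ge0$, with a smaller $c$.

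We also have $\mathbb E\min(\Delta_\mu,1)\le2\,\mathbb E\,a\le2H(y_\mu)$. By the Cauchy-Schwarz inequality, for some $c'>0$ and uniformly in the other patterns,

$$\mathbb E\,\Delta_\mu^2e^{c'\Delta_\mu}\le C\sqrt{H(y_\mu)}.$$

Reveal the patterns in order. The $\mu$th martingale increment of $F$ is a centered conditional expectation of $-\Delta_\mu$. By Jensen's inequality, its conditional log-moment generating function is at most $C\lambda^2\sqrt{H(y_\mu)}$ for $|\lambda|\le c'$. With (D4), this gives

$$\mathbb P(|F-\mathbb EF|>\varepsilon n)\le2e^{-cn}.$$

For large $\Lambda$, the right side is below $2^{-k-2}$. Step 2 then forces $\mathbb EF\ge(v-2\varepsilon)n$. Hence $X\ge e^{(v-4\varepsilon)n}$ with probability at least $1-2e^{-cn}$.

The blocks are independent, and $n\ge c\alpha^2N/\Lambda$. The probability that all blocks fail is therefore at most $e^{-c\alpha^2\Lambda^2N}$.

**Step 4: return to the original model.** Put $T=e^{(v-5\varepsilon)n}$, and keep each $k$-set independently with probability $1/T$. By Step 3, for large $N$ the probability that no kept set is admissible is at most

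$$e^{-c\alpha^2\Lambda^2N}+\exp(-e^{\varepsilon n})\le2e^{-c\alpha^2\Lambda^2N}.$$

If $\zeta_\mu(A)$ and $\zeta_\mu(A')$ have correlation $t$, then $z_\mu(A)$ and $z_\mu(A')$ have correlation $(t-d)/(1-d)\le t$. Given the other patterns, failure means that every surviving kept set exceeds the threshold $y_\mu$. By Slepian's inequality, replacing $\zeta_\mu$ by $z_\mu$, one pattern at a time, cannot increase the probability of failure.

If $\mathcal N_k\le T$, no neighbor is kept with probability at least $(1-1/T)^T\ge1/4$. Thus

$$P_{\rm pl}\left(\mathcal N_k\le T\text{ and (D4) holds}\right)\le8e^{-c\alpha^2\Lambda^2N}.$$

For small $\alpha$, this outweighs the factor $e^{C\alpha^2N}$ in (D1). So $\mathcal N_k>T$ w.h.p., which completes the proof. ∎
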